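\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Symmetry and Morse index for the vortex-wave system]{Stable vortex crystals are uniform disks:\\ symmetry and Morse index for the vortex-wave system}
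\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Morse index of a uniformly rotating configuration of positive point vortices controls its distance to the Rankine vortex. Let the circulations be $\kappa_1\ge\kappa_2\ge\cdots$, let the angular velocity be $\Om$, and let there be $m$ unstable modes. Then the vorticity can be rearranged into a uniform disk by moving no part of it further than $C\sqrt{(\kappa_1+\dots+\kappa_{m+1})/\Om}$, where $C$ is an absolute constant. The order of this bound is optimal. Thus every stable crystal of identical vortices fills a disk uniformly, up to a bounded number of intervortex distances, and every other macroscopic shape has a number of unstable modes proportional to the number of vortices. For the vortex-wave system with simply connected background patches and $\Om\ge1/2$, we show that the flow is circular up to an error governed by the same length. On the sphere, the method shows that every local minimizer of the logarithmic energy of $k$ points has energy within $O(k)$ of the minimum.
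\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Vortex-wave system}
Put $N(x)=-\frac1{2\pi}\ln|x|$ and $K=\nabla^\perp N$, where $(a,b)^\perp=(b,-a)$. The vortex-wave system of Marchioro and Pulvirenti \cite{MP} describes an ideal planar fluid whose vorticity consists of a bounded background $\omega$ and $k$ point vortices:
\begin{equation}\label{vw}
\begin{cases}
\partial_t\omega+\mathbf u\cdot\nabla\omega=0,\qquad
\mathbf u=K*\omega+\sum_j\kappa_jK(\cdot-x_j),\\[2pt]
\dot x_i=K*\omega(x_i)+\sum_{j\ne i}\kappa_jK(x_i-x_j),\qquad i=1,\dots,k.
\end{cases}
\end{equation}
Throughout, $k\ge1$ and $\kappa_1\ge\dots\ge\kappa_k>0$. We set $\kappa_j=0$ for $j>k$. No bound is imposed on $k$ or on the ratios of the circulations.

When $\omega=0$, the uniformly rotating solutions are called \emph{vortex crystals}; see the survey \cite{Aref}. For generic circulations there are finitely many of them up to similarity \cite{Xue}. Their shapes vary widely, and include lines, polygons and nested rings. The problem of deciding which ones are stable goes back to Kelvin and J.~J.~Thomson. For example, Havelock \cite{Hav} showed that the regular polygon is unstable for $k\ge8$.

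\subsection{Uniformly rotating patch solutions and their index}
Let $D$ be a bounded open set with $C^{1,\alpha}$ boundary, possibly empty, and let $x_1,\dots,x_k$ be distinct points outside $\overline D$. In the frame rotating about the origin with angular velocity $\Om$, the stream function is
\[
\psi=N*1_D+\sum_j\kappa_jN(\cdot-x_j)+\frac\Om2|x|^2,
\]
and the Kirchhoff--Routh function of the point vortices is
\[
H(x_1,\dots,x_k)=\sum_{i<j}\kappa_i\kappa_jN(x_i-x_j)+\sum_i\kappa_i\Big(N*1_D(x_i)+\frac\Om2|x_i|^2\Big).
\]
Rigid rotation in \eqref{vw} amounts to the following conditions (compare \cite[Lemma 2.5]{CFL}).\begin{definition}
We call $(D,x_1,\dots,x_k)$ a \emph{uniformly rotating patch solution} with angular velocity $\Om$ if $\psi$ is constant on each component of $\partial D$ and $(x_1,\dots,x_k)$ is a critical point of $H$. For $\Om>0$, its \emph{index} $m$ is the number of negative eigenvalues of the Hessian of $H$, with $D$ held fixed.
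\end{definition}

For a vortex crystal, $m$ is the number of exponentially growing modes of the linearized equations \cite{Rob1,Rob2}; we recall the proof in Lemma \ref{index}. So $m=0$ means spectral stability, and it holds at every local minimizer of $H$.

Two lengths will be used:
\begin{equation}\label{lengths}
R=\Big(\frac{|D|+\kappa_1+\dots+\kappa_k}{2\pi\Om}\Big)^{1/2},\qquad
\ell=\Big(\frac{\kappa_1+\dots+\kappa_{m+1}}{2\pi\Om}\Big)^{1/2}.
\end{equation}
The Rankine vortex $2\Om1_{B_R}$, where $B_R=B(0,R)$, has the same total circulation as the solution, and its core turns rigidly with angular velocity $\Om$.

For positive measures $\mu,\nu$ of equal mass, $d_\infty(\mu,\nu)$ denotes the $\infty$-Wasserstein distance. It is the least $r$ such that $\mu$ can be transported onto $\nu$ with no mass moving further than $r$.

\subsection{Main results}
We first recall what is known about exact symmetry. For the Euler equation, Hmidi \cite{Hmi} proved that the disk is the only simply connected rotating patch with $\Om=1/2$. G\'omez-Serrano, Park, Shi and Yao obtained the full range of rigidity; see also \cite{FWXZ} for $C^1$ vorticity.

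\begin{oldtheorem}[\cite{GPSY}]
A uniformly rotating Euler patch with $C^{1,\alpha}$ boundary is radial if $\Om<0$ or $\Om\ge1/2$. It is radial up to a translation if $\Om=0$.
\end{oldtheorem}

Cao, Fan and Li showed that point vortices preserve one half of this statement and destroy the other.

\begin{oldtheorem}[\cite{CFL}]
Let $\kappa_i=1$. If a uniformly rotating patch solution of \eqref{vw} has $\Om\le0$, then $k=1$ and $D$ is a union of annuli centered at $x_1$. Nonradial solutions with $k=1$ bifurcate from annuli at a set of angular velocities that is dense in $(0,\infty)$.
\end{oldtheorem}

For $k\ge2$ exact radial symmetry is impossible, but an approximate symmetry has long been expected. Feynman's rule \cite{Fey} says that the vortices in a rotating superfluid spread out with mean vorticity $2\Om$. The computations of Campbell and Ziff \cite{CZ} and the continuum analysis of Chen, Kolokolnikov and Zhirov \cite{CKZ} indicate that stable crystals do fill a disk in this way.

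This picture is established for \emph{global} minimizers of $H$ with equal circulations. Their convergence to the uniform disk is classical \cite{ST}. Their separation and small-scale equidistribution were proved by Ameur and Ortega-Cerd\`a \cite{AO} and by Rota Nodari and Serfaty \cite{RS}. For the sphere, see \cite{Dra,LO}. These proofs compare a minimizer with configurations that are not close to it, so they do not apply to the many metastable crystals found numerically. Limits of general critical points satisfy a stress-tensor equation, as in Ginzburg--Landau theory \cite[Chapter 13]{SS}, but they may concentrate on curves. This leaves two questions.

\medskip
\noindent\textbf{QUESTION 1.} Does anything remain of the threshold $\Om=1/2$ when point vortices are present?

\medskip
\noindent\textbf{QUESTION 2.} Is every stable vortex crystal close to the Rankine vortex? How unstable must a crystal of another shape be?

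\medskip
We work under the hypothesis
\begin{equation}\label{H}\tag{H}
D=\emptyset,\quad\text{or}\quad \Om\ge\tfrac12\ \text{and every component of $D$ is simply connected.}
\end{equation}
In all statements, $C$ and $c$ are positive absolute constants. The first theorem concerns Question 1. It bounds the radial velocity, which vanishes exactly when the flow is circular.

\begin{theorem}\label{T1}
Let $(D,x_1,\dots,x_k)$ be a uniformly rotating patch solution with $\Om>0$ that satisfies \eqref{H}. Then
\[
|x\cdot\mathbf u(x)|\le C\,\Om R\,\ell\qquad\text{whenever }\min_i|x-x_i|\ge\ell .
\]
\end{theorem}

The natural size of $x\cdot\mathbf u$ is $\Om R^2$, so the relative error is $\ell/R$. Our main theorem answers Question 2.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, assume also that $D\subset B(0,\max_i|x_i|)$ or that $\Om=1/2$. Then
\begin{equation}\label{main}
d_\infty\Big(1_D\,dx+\sum_i\kappa_i\delta_{x_i},\ 2\Om1_{B_R}\,dx\Big)\le C\ell .
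\end{equation}
In particular, \eqref{main} holds for every vortex crystal with positive circulations.
\end{theorem}

\begin{corollary}\label{cor}
Consider a crystal of $k$ vortices of unit circulation. Put $d=(2\pi\Om)^{-1/2}$, so that $R=d\sqrt k$.
\begin{itemize}
\item[(a)] If its $d_\infty$-distance to the Rankine vortex is at least $\varepsilon R$, then it has at least $c\varepsilon^2k-1$ unstable modes.
\item[(b)] Suppose that it is spectrally stable. Then $|x_i-x_j|\ge d$ for $i\ne j$, all vortices lie in $B_{R+Cd}$, and every point of $B_R$ is within $Cd$ of a vortex. Moreover, every disk $B$ of radius $r\ge d$ satisfies
\[
\big|\#\{i:x_i\in B\}-2\Om|B\cap B_R|\big|\le Cr/d .
\]
\end{itemize}
\end{corollary}

\begin{remark}
The order of \eqref{main} is optimal for small and for large index. Its left side is always at least $(\kappa_1/2\pi\Om)^{1/2}$, because the largest vortex must be spread over an area $\kappa_1/2\Om$. For $m=0$ this lower bound equals $\ell$. The regular $k$-gon has radius $d\sqrt{(k-1)/2}$, so its distance to the Rankine vortex is at least $R/2\ge\ell/2$. Its index tends to infinity with $k$.
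\end{remark}

\begin{remark}
Without point vortices, the proof of Theorem \ref{T1} gives $x\cdot\mathbf u=0$. Burbea's patches \cite{Bur} show that $1/2$ cannot be lowered in that case. Theorem \ref{T2} fails for patches with holes, as a thin, distant annulus around one vortex shows. We do not know whether Theorem \ref{T1} extends to such patches.
\end{remark}

The method also applies on the unit sphere $\mathbb S^2\subset\R^3$. Point vortex equilibria there are the critical points of
\[
H_S=-\sum_{i<j}\kappa_i\kappa_j\ln|x_i-x_j| .
\]

\begin{theorem}\label{T3}
Let $k\ge2$ and $\kappa=\sum_i\kappa_i$. Let $(x_1,\dots,x_k)$ be a critical point of $H_S$ with Morse index $m$, and let $\sigma_0$ be the uniform probability measure on $\mathbb S^2$. Then
\[
d_\infty\Big(\frac1\kappa\sum_i\kappa_i\delta_{x_i},\ \sigma_0\Big)\le C\Big(\frac{\kappa_1+\dots+\kappa_{m+1}}{\kappa}\Big)^{1/2}.
\]
If all $\kappa_i=1$ and $m=0$, then also
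\[
\min_{i\ne j}|x_i-x_j|\ge\frac2{\sqrt{k-1}},\qquad H_S(x_1,\dots,x_k)\le\min H_S+Ck .
\]
\end{theorem}

\begin{remark}
Dragnev \cite{Dra} proved the same separation bound for global minimizers. The energy bound shows that every local minimum has the same terms of order $k^2$ and $k\ln k$ as the global one. It does not reach the accuracy $O(\ln k)$ required in Smale's seventh problem \cite{Sma}.
\end{remark}

The index enters the proofs through a trace inequality for a double commutator of the Hessian, which bounds the density of vortices at the scale $\ell$. In Section 2 we combine this bound with a maximum principle to prove Theorem \ref{T1}. In Section 3 a stress-tensor estimate locates the edge of the crystal and gives Theorem \ref{T2}. Section 4 treats the sphere.

\section{Almost radial symmetry of uniformly rotating patch solutions}

\subsection{Notations and preliminaries}
We identify $\R^2$ with $\C$ and write $\partial,\bar\partial$ for the complex derivatives. Thus $\nabla f=2\bar\partial f$ for real $f$. A dot denotes the real scalar product, and $dA$ denotes area. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ is the trace norm.

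Assume \eqref{H}. Put $\gamma_i=\kappa_i/2\pi\Om$. Put $b=1/2\pi\Om$ if $D\ne\emptyset$, and $b=0$ otherwise. Set
\[
\lambda=b1_D\,dA+\sum_i\gamma_i\delta_{x_i},\qquad
\Psi=\frac\psi\Om=\frac{|x|^2}2-\ln|\cdot|*\lambda .
\]
The dilation $x\mapsto x/\ell$, $\kappa_i\mapsto\kappa_i/\ell^2$ preserves the equations, $\Om$ and $m$. We may therefore assume that $\ell=1$. Then
\begin{equation}\label{norm}
\gamma_1+\dots+\gamma_{m+1}=1,\qquad\lambda(\C)=R^2\ge1,\qquad 0\le b\le1/\pi .
\end{equation}

A \emph{Killing field} is a vector field $X(x)=e+isx$ with $e\in\C$ and $s\in\R$. The threshold $1/2$ is responsible for the following maximum principle.

\begin{lemma}\label{maxp}
Let $X$ be a Killing field and $\phi=X\cdot\nabla\Psi$. Let $O$ be an open set whose closure contains no point vortex. If $O$ is unbounded, assume that $\phi\to0$ at infinity. Then $\sup_O|\phi|\le\sup_{\partial O}|\phi|$.
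\end{lemma}

\begin{proof}
Away from the point vortices, $\Delta\Psi=2-2\pi b1_D$. Hence $\phi$ is continuous and locally $W^{1,2}$ there. Since $X\cdot\nabla$ commutes with $\Delta$,
\[
\Delta\phi=2\pi b\,(X\cdot\mathbf n)\,dS|_{\partial D},
\]
where $\mathbf n$ is the outer normal of $D$.

In each component of $D$, the function $\Psi$ is subharmonic and has constant boundary values, because the boundary is connected. So $\nabla\Psi=q\mathbf n$ on $\partial D$ with $q\ge0$, and $\phi=qX\cdot\mathbf n$ there.

Let $t>\sup_{\partial O}|\phi|$. The function $\chi=(\phi-t)_+1_O$ is continuous, lies in $W^{1,2}$, and has compact support in $O$. On $\partial D$, the inequality $\chi>0$ implies $X\cdot\mathbf n>0$. Testing the equation with $\chi$ gives
\[
\int|\nabla\chi|^2dA=-2\pi b\int_{\partial D}\chi\,X\cdot\mathbf n\,dS\le0 .
\]
Hence $\chi=0$. The same argument applies to $-X$.
\end{proof}

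We also need a standard logarithmic estimate.

\begin{lemma}\label{loglem}
Let $t\ge2$, and let $f$ be a smooth complex function on $\overline{B(y,t)}$. If $|\Im f|\le At$ and $|\bar\partial f|+|\nabla\bar\partial f|\le A$, then $|\nabla f(y)|\le CA\ln t$.
\end{lemma}

\begin{proof}
Let $f_1(x)=\frac1\pi\int_{B(y,t)}\bar\partial f(z)(x-z)^{-1}dA(z)$. Then $|f_1|\le2At$, and $f-f_1$ is holomorphic with imaginary part bounded by $3At$. Hence $|(f-f_1)'(y)|\le CA$. Moreover $\bar\partial f_1=\bar\partial f$, and
\[
\partial f_1(y)=-\frac1\pi\,\mathrm{p.v.}\!\int_{B(y,t)}\frac{\bar\partial f(z)}{(y-z)^2}\,dA(z).
\]
The region $|z-y|<1$ contributes at most $CA$, as one sees by subtracting $\bar\partial f(y)$. The rest contributes at most $2A\ln t$.
\end{proof}

\subsection{Spectral analysis}
The first lemma is known for $D=\emptyset$; see \cite{Rob1,Rob2}.

\begin{lemma}\label{index}
There is a complex symmetric matrix $L$ with
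\begin{equation}\label{offdiag}
L_{ij}=-\frac{\sqrt{\gamma_i\gamma_j}}{(x_i-x_j)^2}\qquad(i\ne j)
\end{equation}
that has exactly $m$ singular values greater than $1$. In particular,
\begin{equation}\label{split}
L=L_0+L_1,\qquad\|L_0\|\le1,\qquad\rank L_1\le m .
\end{equation}
If $D=\emptyset$, then $m$ is also the number of eigenvalues with positive real part of the linearized equations in the rotating frame.
\end{lemma}

\begin{proof}
The function $N*1_D$ is harmonic near each $x_i$. So, for suitable $h_i\in\C$, the second variation of $H/2\pi\Om^2$ in the direction $\xi\in\C^k$ is
\[
\sum_i\gamma_i|\xi_i|^2+\Re\Big(\sum_{i<j}\gamma_i\gamma_j\frac{(\xi_i-\xi_j)^2}{(x_i-x_j)^2}+\sum_i\gamma_ih_i\xi_i^2\Big)=|w|^2+\Re(w^TLw),
\]
where $w_i=\sqrt{\gamma_i}\,\xi_i$. This defines $L$.

By Takagi's factorization, a unitary change of variables turns $w^TLw$ into $\sum_js_jv_j^2$, where the $s_j$ are the singular values of $L$. The second variation becomes
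\[
\sum_j\big[(1+s_j)(\Re v_j)^2+(1-s_j)(\Im v_j)^2\big].
\]
So $m=\#\{j:s_j>1\}$, and \eqref{split} follows.

If $D=\emptyset$, the linearized equation is $\dot w=-i\Om(w+\overline{Lw})$. In the new variables it reads $\dot v_j=-i\Om(v_j+s_j\bar v_j)$, and its eigenvalues are $\pm\Om\sqrt{s_j^2-1}$.
\end{proof}

The next proposition is the key to the sharp dependence on $m$. It uses nothing about the diagonal of $L$. Bounding a trace by a rank through a commutator is in the spirit of the Berger--Shaw inequality \cite{BS}.

\begin{proposition}\label{density}
Let finitely many distinct points $x_i$ lie in a disk of radius $1$. Let them carry weights $\gamma_i>0$ such that any $m+1$ or fewer of the weights have sum at most $1$. If some matrix $L$ satisfies \eqref{offdiag} and \eqref{split}, then $\sum_i\gamma_i\le C_0:=5000$.
\end{proposition}

\begin{proof}
\textbf{Step 1} (small clusters). Put $h=(m+1)^{-1/2}$. For a translate of the lattice $16h\mathbb Z^2$, let $J$ be the set of those $i$ for which $x_i$ is within distance $h$ of a lattice point $p(i)$. By averaging over translates, we can arrange that
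\begin{equation}\label{avg}
\Gamma:=\sum_{i\in J}\gamma_i\ge\frac\pi{256}\sum_i\gamma_i .
\end{equation}
The points $p(i)$ lie in a square of side $4$. Their number is thus at most $(1+\frac1{4h})^2\le2(m+1)$. Put
\[
\zeta_i=x_i-p(i),\qquad\Gamma_p=\sum_{p(i)=p}\gamma_i .
\]
We now restrict all matrices to the rows and columns in $J$. This preserves \eqref{split}.

\textbf{Step 2} (the double commutator). Let $Z=\diag(\zeta_i)$. For a matrix $A$, put
\[
A^\sharp=-(Z^2A-2ZAZ+AZ^2),\qquad\text{so that}\qquad A^\sharp_{ij}=-(\zeta_i-\zeta_j)^2A_{ij}.
\]
Then $\|L_0^\sharp\|\le4h^2$, $\rank L_1^\sharp\le3m$ and $\tr L_1^\sharp=0$. By \eqref{offdiag},
\begin{equation}\label{comm}
L^\sharp=\Pi-\diag(\gamma_i)+T,
\end{equation}
where the only nonzero entries of $\Pi$ and $T$ are
\[
\Pi_{ij}=\sqrt{\gamma_i\gamma_j}\quad\text{if }p(i)=p(j),\qquad
T_{ij}=\sqrt{\gamma_i\gamma_j}\,\frac{(\zeta_i-\zeta_j)^2}{(x_i-x_j)^2}\quad\text{if }p(i)\ne p(j).
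\]
The matrix $\Pi$ has trace $\Gamma$ and rank at most $2(m+1)$.

\textbf{Step 3} (interaction between clusters). We claim that $\|T\|_1\le\Gamma/2$. Fix a lattice point $p$. For $j$ with $p(j)=q\ne p$, consider
\[
f_j(\zeta)=\frac{(\zeta-\zeta_j)^2}{(p-q+\zeta-\zeta_j)^2}.
\]
On $|\zeta|\le2h$ this function is holomorphic and bounded by $16h^2|p-q|^{-2}$. By Cauchy's estimates,
\[
f_j(\zeta)=\sum_{n\ge0}a_{nj}(\zeta/2h)^n,\qquad|a_{nj}|\le16h^2|p-q|^{-2}.
\]
For $p(i)=p$ we have $T_{ij}=\sqrt{\gamma_i\gamma_j}f_j(\zeta_i)$ and $|\zeta_i/2h|\le1/2$. The series therefore writes this block of rows as a sum of rank-one matrices. The $n$-th of them has norm at most
\[
2^{-n}\,\Gamma_p^{1/2}\cdot16h^2\Big(\sum_{q\ne p}\Gamma_q|p-q|^{-4}\Big)^{1/2}.
\]
We sum over $n$ and $p$ and apply the Cauchy--Schwarz inequality in $p$. Since $\sum_{\nu\in\mathbb Z^2\setminus\{0\}}|\nu|^{-4}\le8\sum_{n\ge1}n^{-3}<10$, we get
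\[
\|T\|_1\le32h^2\,\Gamma\,\frac{\sqrt{10}}{(16h)^2}\le\frac\Gamma2 .
\]

\textbf{Step 4} (the trace). By \eqref{comm},
\[
F:=\Pi-L_1^\sharp=L_0^\sharp+\diag(\gamma_i)-T .
\]
The first expression shows that $\tr F=\Gamma$ and $\rank F\le5(m+1)$. Let $P$ be the orthogonal projection onto the range of $F$. Since $0\le P_{ii}\le1$ and $\sum_iP_{ii}\le5(m+1)$, the assumption on the weights gives $\sum_iP_{ii}\gamma_i\le5$. The second expression now yields
\[
\Gamma=\tr(PF)\le5(m+1)\cdot4h^2+5+\frac\Gamma2=25+\frac\Gamma2 .
\]
So $\Gamma\le50$, and \eqref{avg} finishes the proof.
\end{proof}

We apply the proposition to the vortices in an arbitrary unit disk. Together with \eqref{norm}, it gives
\begin{equation}\label{dens}
\lambda(B(x,1))\le C_0+1\qquad\text{for all }x\in\C .
\end{equation}

\subsection{The smoothed field near the point vortices}
Fix a smooth radial probability density $\eta$ with support in $B_1$. Set
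\[
\tilde\lambda=\eta*\lambda,\qquad U=\frac{|x|^2}2-\ln|\cdot|*\tilde\lambda,\qquad E=2\partial U=\overline{\nabla U},\qquad V=\bigcup_i\overline{B(x_i,1)} .
\]
By \eqref{dens},
\begin{equation}\label{dbar}
\bar\partial E=1-\pi\tilde\lambda,\qquad|\tilde\lambda|+|\nabla\tilde\lambda|\le C .
\end{equation}
Define
\[
S_1=\nabla\ln|\cdot|-\eta*\nabla\ln|\cdot|,\qquad S_2=\nabla\ln|\cdot|-\eta*\eta*\nabla\ln|\cdot|,
\]
with $S_1(0)=S_2(0)=0$. By Newton's theorem, $S_n(x)=\theta_n(|x|)\,x/|x|^2$, where $0\le\theta_n\le1$ and $\theta_n(r)=0$ for $r\ge n$.

We adopt the convention $\nabla\Psi(x_i)=0$. This is the value obtained by omitting the self-interaction, because $\nabla H=0$. Then, at every point of the plane,
\begin{equation}\label{short}
\nabla U=\nabla\Psi+S_1*\lambda,\qquad\eta*\nabla U=\nabla\Psi+S_2*\lambda .
\end{equation}
Since $|S_1*(b1_D)|\le2\pi b\le2$, it follows that
\begin{equation}\label{close}
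|\nabla U(x)-\nabla\Psi(x)|\le2\qquad\text{if }\min_i|x-x_i|\ge1 .
\end{equation}

A weak vortex may be held in a strong field by a very close neighbor. The next lemma shows that this cannot happen to all vortices of a cluster at once. Its proof is an iteration of De Giorgi type.

\begin{lemma}\label{DG}
Let finitely many distinct points of a metric space have mutual distances $d_{ij}$ and weights $\gamma_i>0$. Suppose that every open unit ball has weight at most $A$. Let $s_{ij}=-s_{ji}$ be real numbers with $|s_{ij}|\le1/d_{ij}$, and with $s_{ij}=0$ if $d_{ij}\ge1$. Then for every $i_0$ there is an $i$ such that
\[
d_{ii_0}<\tfrac12\qquad\text{and}\qquad\sum_j\gamma_js_{ij}<34A .
\]
\end{lemma}

\begin{proof}
Suppose not. Put
\[
d_i=d_{ii_0},\qquad r_n=4^{-n},\qquad\mu_n=\sum_{d_i<r_n}\gamma_i,\qquad a_n=\mu_n/r_n .
\]
We show by induction that $a_n\le2^{-n}A$. This is absurd, since $\mu_n\ge\gamma_{i_0}$. The case $n=0$ is the hypothesis.

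Assume the bound up to $n$, and let $w_i=(r_n/2-d_i)_+$. Fix $i$ with $w_i>0$. The indices $j$ with $d_j\ge1$ contribute at most $2A$ to $\sum_j\gamma_js_{ij}$. For each $p<n$, those with $r_{p+1}\le d_j<r_p$ contribute at most $2\mu_p/r_{p+1}=8a_p$. Hence
\[
\sum_{d_j<r_n}\gamma_js_{ij}\ge34A-2A-16A=16A .
\]
We multiply by $\gamma_iw_i$ and sum over $i$. Note that $w_i\ge r_n/4$ if $d_i<r_{n+1}$, and that $|w_i-w_j|\le d_{ij}$. By antisymmetry,
\[
4Ar_n\mu_{n+1}\le\frac12\sum_{d_i,d_j<r_n}\gamma_i\gamma_j(w_i-w_j)s_{ij}\le\frac12\mu_n^2 .
\]
Thus $a_{n+1}\le a_n^2/2A\le a_n/2$.
\end{proof}

\begin{lemma}\label{rest}
Let $X$ be a Killing field with $|X(x_i)|\le A$ for all $i$, where $A>0$. Then each disk $B(x_i,\frac12)$ contains a point at which $|X\cdot\nabla U|\le CA$.
\end{lemma}

\begin{proof}
Put $s_{ij}=A^{-1}X(x_i)\cdot S_1(x_i-x_j)$. These numbers are antisymmetric, because $(X(x_i)-X(x_j))\cdot(x_i-x_j)=0$. By \eqref{short},
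\[
\Big|X\cdot\nabla U(x_i)-A\sum_j\gamma_js_{ij}\Big|\le2A .
\]
Apply Lemma \ref{DG} to $s_{ij}$ and to $-s_{ij}$, using \eqref{dens}. Each of the disks then contains a point where $X\cdot\nabla U\le CA$ and a point where $X\cdot\nabla U\ge-CA$. The claim follows by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\textbf{Step 1} (a rough bound). Splitting the integral at $|x-y|=R$, we find
\begin{equation}\label{rough}
|\nabla U(x)-x|\le\int\frac{\tilde\lambda(y)}{|x-y|}\,dA(y)\le CR .
\end{equation}
If $x_i\ne0$, apply Lemma \ref{rest} to the constant field $x_i/|x_i|$. With \eqref{rough}, this gives $|x_i|\le C_1R$ for an absolute constant $C_1$.

\textbf{Step 2} (the angular derivative). Let $X(x)=ix$ and
\[
\varphi=X\cdot\nabla U=-\Im(xE),\qquad B=B_{(C_1+3)R},\qquad\Phi=\sup_B|\varphi| .
\]
By \eqref{rough}, $\Phi\le CR^2$. So $t=\min\{2+\Phi/R,\,2R\}$ satisfies $t\ge2$ and $\Phi\le CRt$.

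For $y\in V$ we have $B(y,t)\subset B$. By \eqref{dbar}, Lemma \ref{loglem} applies to $f=xE$ with $A=CR$. Hence $|\nabla\varphi|\le CR\ln(2+\Phi/R)$ on $V$. Together with Lemma \ref{rest}, this gives
\[
|\varphi|\le CR\ln(2+\Phi/R)\qquad\text{on }V .
\]

\textbf{Step 3} (conclusion). By \eqref{close}, the function $X\cdot\nabla\Psi$ obeys a bound of the same form on $\partial V$. It tends to zero at infinity. By Lemma \ref{maxp}, the bound therefore holds on all of $\C\setminus V$. Using \eqref{close} again, we obtain
\[
\Phi/R\le C\ln(2+\Phi/R).
\]
Thus $\Phi\le CR$, and $|X\cdot\nabla\Psi|\le CR$ wherever $\min_i|x-x_i|\ge1$. Since $x\cdot\mathbf u=\Om\,X\cdot\nabla\Psi$, the theorem follows on undoing the dilation. \qed

\section{Distance to the Rankine vortex}

\subsection{Notations and preliminaries}
We keep the normalization \eqref{norm} and set
\[
\rho=2+\max_{x\in\supp\lambda}|x|,\qquad M=\max_{\overline{B_\rho}}|E|,\qquad\Lambda=\ln(2+M).
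\]
Our aim is the inequality $M\le C\Lambda$, which forces $M\le C$.

The function $G(x)=\int y\,(x-y)^{-1}d\lambda(y)$ is holomorphic for $|x|>\rho-2$ and vanishes at infinity. For $|x|>\rho-1$ we have $U=\Psi$, and
\begin{equation}\label{ext}
xE=|x|^2-R^2-G,\qquad\Im G=\partial_\theta U,
\end{equation}
where $\theta$ is the polar angle. By \eqref{dens}, $R\le C\rho$. So Theorem \ref{T1} gives $|\Im G|\le C\rho$ for $|x|>\rho-1$. The interior gradient estimate, applied to $w\mapsto\Im G((\rho-1)/w)$ in the unit disk, yields
\begin{equation}\label{Gprime}
|G'(x)|\le\frac{C\rho\,(\rho-1)}{|x|\,(|x|-\rho+1)}\qquad(|x|\ge\rho).
\end{equation}

\begin{lemma}\label{hess}
We have $|\nabla E|\le C\Lambda$ on $\overline{B_\rho}$, and $|E|\le C\Lambda$ on $V$.
\end{lemma}

\begin{proof}
The function $(\rho^2-R^2-G)/x$ is holomorphic outside $B_\rho$, vanishes at infinity, and equals $E$ on $\partial B_\rho$. It is therefore bounded by $M$. By \eqref{ext}, $|E(x)|\le M+2(|x|-\rho)_+$ for all $x$.

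For $y\in\overline{B_\rho}$ and $t=2+M$, this gives $|E|\le3t$ on $B(y,t)$. The first claim now follows from Lemma \ref{loglem} and \eqref{dbar}. The second follows from the first and from Lemma \ref{rest}, applied to constant fields.
\end{proof}

To pass from a bounded field to a bounded transport, we use a version of an argument of Sodin and Tsirelson \cite{SoT}.

\begin{lemma}\label{transport}
Let $\Sigma$ be a closed disk or a round sphere. Let $\nu_0>0$ be a constant and $\nu\ge0$ a continuous function on $\Sigma$. Suppose that $\nu_0-\nu=\operatorname{div}Y$ for a $C^1$ vector field $Y$ on $\Sigma$ that is tangent to $\partial\Sigma$ and satisfies $|Y|\le A$. Then $d_\infty(\nu_0\,dA,\nu\,dA)\le128A/\nu_0$.
\end{lemma}

\begin{proof}
Put $s=32A/\nu_0$. If the radius of $\Sigma$ is at most $s$, there is nothing to prove. Otherwise, let $Q_p$ be the Voronoi cells in $\Sigma$ of a maximal $s$-separated subset. Each cell is convex, lies in $\overline{B(p,s)}$, and contains $B(p,s/2)\cap\Sigma$. Its perimeter is therefore at most $2\pi s$, and its area is at least $\pi s^2/16$.

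Let $f_{pq}=-f_{qp}$ be the flux of $Y$ from $Q_p$ into $Q_q$. Then
\[
\int_{Q_p}(\nu_0-\nu)\,dA=\sum_qf_{pq},\qquad\sum_q|f_{pq}|\le2\pi sA\le\nu_0|Q_p| .
\]
Starting from $\nu_0\,dA$, we can thus send the mass $(f_{pq})_+$ from $Q_p$ to $Q_q$, for all pairs simultaneously. Each cell then holds the mass $\int_{Q_p}\nu\,dA$, which we rearrange inside that cell. No mass moves further than $4s$.
\end{proof}

\subsection{The stress estimate}
Integrating \eqref{Gprime} from infinity would lose a factor $\ln\rho$. The following estimate removes this loss. It expresses the balance of momentum, with $\bar E^2$ playing the role of the stress tensor, as in \cite[Chapter 13]{SS}.

\begin{proposition}\label{stress}
For $|y|\ge\rho+1$,
\[
\Big|\frac{G(y)}y\Big|\le\frac{C(1+M)^2}{|y|-\rho}.
\]
\end{proposition}

\begin{proof}
Put $\delta=|y|-\rho\ge1$ and $\chi(x)=(y-x)^{-2}$. For $a\in\supp\lambda$, let $\chi^*(a)=\sup_{B(a,2)}|\chi''|$. Since $|y-a|\ge\delta+2\ge3$, we have $\chi^*(a)\le C|y-a|^{-4}$. Summing over dyadic annuli centered at $y$ and using \eqref{dens}, we get
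\begin{equation}\label{chi}
\int\chi^*d\lambda+\int_{B_\rho}|\chi''|\,dA+\int_{\partial B_\rho}|\chi'|\,dS\le C\delta^{-2}.
\end{equation}
We evaluate $I=\int\chi'\bar E\tilde\lambda\,dA$ in two ways.

\textbf{Step 1} (the equilibrium conditions). Since $\tilde\lambda=\eta*\lambda$,
\[
\Big|I-\int\chi'\,(\eta*\bar E)\,d\lambda\Big|\le M\int\chi^*d\lambda .
\]
By \eqref{short}, $\eta*\bar E=\nabla\Psi+S_2*\lambda$.

The term $\nabla\Psi$ contributes nothing. It vanishes at the point vortices. On each component $D'$ of $D$, Stokes' formula gives $\int_{D'}\chi'\,\bar\partial\Psi\,dA=0$, because $\chi'$ is holomorphic and $\Psi$ is constant on $\partial D'$.

The kernel $S_2$ is odd, vanishes outside $B_2$, and is bounded by $1/|x|$. Hence
\[
\Big|\int\chi'\,(S_2*\lambda)\,d\lambda\Big|
=\frac12\Big|\iint\big(\chi'(a)-\chi'(a')\big)S_2(a-a')\,d\lambda(a)\,d\lambda(a')\Big|\le C\int\chi^*d\lambda .
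\]
By \eqref{chi}, $|I|\le C(1+M)\delta^{-2}$.

\textbf{Step 2} (integration by parts). By \eqref{dbar}, $\pi\tilde\lambda=1-\partial\bar E$. Therefore
\[
\pi I=\int_{B_\rho}\chi'\bar E\,dA-\frac12\int_{B_\rho}\chi'\,\partial(\bar E^2)\,dA .
\]
After an integration by parts, \eqref{chi} bounds the last integral by $CM^2\delta^{-2}$.

For the first integral we use $\chi'\bar E\,dA=i\,d\chi\wedge dU$. Stokes' formula and \eqref{ext} give
\[
\int_{B_\rho}\chi'\bar E\,dA=i\int_{\partial B_\rho}\chi\,dU=\frac12\int_0^{2\pi}\chi\,(G-\bar G)\,d\theta .
\]
On the circle, $\chi$ has only nonnegative Fourier modes and $\bar G$ has only positive ones. So $\chi\bar G$ has mean zero. Cauchy's formula in the exterior of $B_\rho$ evaluates the remaining term:
\[
\int_{B_\rho}\chi'\bar E\,dA=-\pi\,\frac d{dy}\Big(\frac{G(y)}y\Big).
\]

Combining the two steps, we find $|(G(y)/y)'|\le C(1+M)^2(|y|-\rho)^{-2}$. Integration along a ray from infinity completes the proof.
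\end{proof}

\subsection{Proof of Theorem \ref{T2}}
\textbf{Step 1} (the field on the outer circle). We claim that
\begin{equation}\label{Gcircle}
|G|\le C\rho\Lambda\qquad\text{on }\partial B_\rho .
\end{equation}
Put $t=(1+M)^2$. If $t\ge\rho$, we integrate \eqref{Gprime} from infinity and get $|G|\le C\rho\ln\rho\le C\rho\Lambda$. If $t<\rho$, Proposition \ref{stress} gives $|G|\le C\rho$ on $\partial B_{\rho+t}$. Integrating \eqref{Gprime} from that circle inward adds at most $C\rho\ln(1+t)\le C\rho\Lambda$. This proves \eqref{Gcircle}.

\textbf{Step 2} (the outermost point). Choose $x_*\in\supp\lambda$ with $|x_*|=\rho-2$. If $D\subset B(0,\max_i|x_i|)$, we take $x_*$ to be a point vortex. We claim that $|E(x_*)|\le C\Lambda$.

If $x_*\in V$, this is Lemma \ref{hess}. Otherwise $\Om=1/2$ and $x_*\in\partial D$. In that case $\Psi$ is harmonic in each component of $D$ and has constant boundary values. So $\nabla\Psi(x_*)=0$, and \eqref{close} gives $|E(x_*)|\le2$.

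By Lemma \ref{hess}, there is then a point of $\partial B_\rho$ at which $|E|\le C\Lambda$. Evaluating \eqref{ext} at that point and using \eqref{Gcircle}, we obtain
\begin{equation}\label{radius}
|\rho^2-R^2|\le C\rho\Lambda .
\end{equation}

\textbf{Step 3} (closing the estimate). By \eqref{ext}, \eqref{Gcircle} and \eqref{radius}, we have $|E|\le C\Lambda$ on all of $\partial B_\rho$. The same bound holds on $V$ by Lemma \ref{hess}. We apply Lemma \ref{maxp} to constant fields in $O=B_\rho\setminus V$, and pass between $U$ and $\Psi$ by \eqref{close}. The result is $M\le C\ln(2+M)$. Consequently
\begin{equation}\label{final}
M\le C,\qquad|\rho^2-R^2|\le C\rho,\qquad|\rho-R|\le C,\qquad\max_{\partial B_\rho}|G|\le C\rho .
\end{equation}

\textbf{Step 4} (transport). The function $g(x)=\overline{G(\rho^2/\bar x)}/x$ is holomorphic on $\overline{B_\rho}$, because $G$ vanishes at infinity. By \eqref{final} and the maximum principle, $|g|\le C$. Define a vector field on $\overline{B_\rho}$ by
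\[
2\pi Y=\nabla U-\Big(1-\frac{R^2}{\rho^2}\Big)x+\bar g .
\]
Then $|Y|\le C$. The field $\bar g$ is divergence free, so $\operatorname{div}Y=\nu_0-\tilde\lambda$ with $\nu_0=R^2/\pi\rho^2$. On $\partial B_\rho$ we have $xg=\bar G$, and \eqref{ext} gives
\[
2\pi\,x\cdot Y=(\rho^2-R^2-\Re G)-(\rho^2-R^2)+\Re G=0 .
\]
Also $\nu_0\ge c$, since $R\ge1$ and $\rho\le R+C$. Lemma \ref{transport} now gives $d_\infty(\tilde\lambda\,dA,\nu_01_{B_\rho}dA)\le C$.

Finally, $d_\infty(\lambda,\tilde\lambda\,dA)\le1$. A dilation carries $\nu_01_{B_\rho}dA$ to $\pi^{-1}1_{B_R}dA$ and moves points by at most $|\rho-R|$. Hence $d_\infty(\lambda,\pi^{-1}1_{B_R}dA)\le C$. Multiplying both measures by $2\pi\Om$ and restoring $\ell$ gives \eqref{main}. \qed

\subsection{Proof of Corollary \ref{cor}}
We return to the original variables. Here $\ell^2\le(m+1)d^2$ and $R^2=kd^2$, so (a) follows from \eqref{main}.

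If $m=0$, Lemma \ref{index} gives $d^2|x_i-x_j|^{-2}=|L_{ij}|\le\|L\|\le1$. By \eqref{main}, the number of vortices in any disk $B(x,r)$ lies between
\[
2\Om\,|B(x,r-Cd)\cap B_R|\qquad\text{and}\qquad2\Om\,|B(x,r+Cd)\cap B_R|,
\]
where a disk of negative radius is empty. The remaining claims of (b) follow. \qed

\section{Equilibria on the sphere}

\subsection{Notations and preliminaries}
Put
\[
\gamma_i=\frac{\kappa_i}{\kappa_1+\dots+\kappa_{m+1}},\qquad a^2=\sum_i\gamma_i\ge1 .
\]
We use the weights $\gamma_i$ and dilate the configuration to the sphere $\Sigma$ of radius $a$. This does not affect criticality or the index. Let $\lambda=\sum_i\gamma_i\delta_{x_i}$ and $\sigma=dA/4\pi$; both measures have mass $a^2$. The first claim of Theorem \ref{T3} becomes $d_\infty(\lambda,\sigma)\le C$.

Each point of $\Sigma$ is the center of a stereographic coordinate $z$ in which
\[
|x-x'|=\frac{2|z-z'|}{\sqrt{(1+|z|^2/a^2)(1+|z'|^2/a^2)}} .
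\]
In this coordinate,
\[
H_S=-\sum_{i<j}\gamma_i\gamma_j\ln|z_i-z_j|+\frac12\sum_i\gamma_i(a^2-\gamma_i)\ln\big(1+|z_i|^2/a^2\big)+\text{const}.
\]
A vortex at $z=\infty$, if there is one, is held fixed and omitted from the sums.

Now vary any chosen set of vortices with finite coordinates. As in Lemma \ref{index}, the second variation is
\begin{equation}\label{sphhess}
\sum_i\alpha_i|w_i|^2+\Re(w^TLw),\qquad\alpha_i=\frac{1-\gamma_i/a^2}{(1+|z_i|^2/a^2)^2}\in(0,1),
\end{equation}
where $L_{ij}=-\sqrt{\gamma_i\gamma_j}\,(z_i-z_j)^{-2}$ for $i\ne j$. Replacing each $\alpha_i$ by $1$ cannot increase the index, so $L$ satisfies \eqref{split}. The disk $|z|<1$ contains the geodesic unit ball about its center. By Proposition \ref{density}, every geodesic unit ball therefore has $\lambda$-mass at most $C_0$.

\subsection{Proof of Theorem \ref{T3}}
\textbf{Step 1} (smoothing). The bound on $d_\infty$ is trivial for $a<2$, so let $a\ge2$. The kernel $g(x,y)=-\ln|x-y|$ satisfies $\Delta_xg=1/2a^2-2\pi\delta_y$.

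Choose a smooth probability kernel $\eta$ on $\Sigma$ that depends only on the geodesic distance $r$, is supported in $r<1$, and has $C^1$ norm at most $C$. Put $g_1=\eta*g$ and $g_2=\eta*\eta*g$. The divergence theorem on spherical caps gives
\begin{equation}\label{sphnewton}
\frac d{dr}(g_n-g)=\frac{\theta_n(r)}{a\sin(r/a)},\qquad0\le\theta_n\le1,\qquad\theta_n(r)=0\ \text{ for }r\ge n .
\end{equation}
In particular, this derivative lies between $0$ and $2/r$.

Let $\tilde\lambda=\eta*\lambda$, $U=g*\tilde\lambda$ and $M=\max|\nabla U|$. Then
\[
\Delta U=\tfrac12-2\pi\tilde\lambda,\qquad|\tilde\lambda|+|\nabla\tilde\lambda|\le C,\qquad M\le Ca .
\]
The last bound follows from $|\nabla_xg|\le|x-y|^{-1}$.

\textbf{Step 2} (the field is bounded). Let $X$ be an infinitesimal rotation of $\Sigma$ with $\max|X|=1$. Since the configuration is critical,
\[
X\cdot\nabla U(x_i)=\sum_{j\ne i}\gamma_j\,X(x_i)\cdot\nabla_x(g_1-g)(x_i,x_j).
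\]
The coefficients of the $\gamma_j$ are antisymmetric in $i,j$, because rotations preserve distances. By \eqref{sphnewton} and Lemma \ref{DG}, used as in Lemma \ref{rest}, each ball $B(x_i,\frac12)$ contains a point where $|X\cdot\nabla U|\le C$.

Next, take the stereographic coordinate centered at an arbitrary point. Apply Lemma \ref{loglem} to $f=2\partial_zU$ with $t=\min\{2+M,a\}$. On $|z|\le t$ the conformal factor and its gradient are bounded, and $|f|\le2M\le Ct$. We obtain $|\nabla^2U|\le C\ln(2+M)$ on $\Sigma$.

Since $|\nabla X|\le C/a$ and $M\le Ca$, it follows that $|X\cdot\nabla U|\le C\ln(2+M)$ on all the closed balls $\overline{B(x_i,1)}$. Outside these balls $X\cdot\nabla U$ is harmonic, so the bound holds on all of $\Sigma$. Every unit tangent vector is a value of some admissible $X$. Hence $M\le C\ln(2+M)$, and $M\le C$.

Lemma \ref{transport}, with $Y=\nabla U/2\pi$, now gives $d_\infty(\tilde\lambda\,dA,\sigma)\le C$. Therefore $d_\infty(\lambda,\sigma)\le C$.

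\textbf{Step 3} (separation). From now on let $\kappa_i=1$ and $m=0$, so that $\gamma_i=1$ and $a^2=k$. Antipodal pairs satisfy the claimed bound. For any other pair, center the coordinate at $x_i$ and put $\zeta=z_j/a$.

The form \eqref{sphhess} is nonnegative. By Takagi's factorization, the matrix with entries $L_{ij}/\sqrt{\alpha_i\alpha_j}$ has norm at most $1$. Hence
\[
\frac1{k|\zeta|^2}=|L_{ij}|\le\sqrt{\alpha_i\alpha_j}=\frac{1-1/k}{1+|\zeta|^2}.
\]
On the unit sphere, the squared distance of the pair is $4|\zeta|^2/(1+|\zeta|^2)$. It is thus at least $4/(k-1)$.

\textbf{Step 4} (energy). For $k\le3$ the energy bound follows from the separation. Let $k\ge4$, so that $a\ge2$. By \eqref{sphnewton}, there is a constant $\beta$ such that $g\ge g_2-\beta$, with equality for $r\ge2$.

Let $y=(y_1,\dots,y_k)$ be any configuration on $\Sigma$, and let $U_y$ be its smoothed potential. Since $g*\sigma$ is constant, Green's formula gives
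\[
\sum_{i,j}g_2(y_i,y_j)=\iint g\,d\sigma\,d\sigma+\frac1{2\pi}\int_\Sigma|\nabla U_y|^2dA .
\]
The diagonal terms $g_2(y_i,y_i)$ do not depend on $y$. So there is a number $A_k$, independent of $y$, such that
\[
2H_S(y)\ge A_k+\frac1{2\pi}\int_\Sigma|\nabla U_y|^2dA\ge A_k .
\]
The first inequality is an equality if all mutual distances on $\Sigma$ are at least $2$. By Step 3, this is the case for our critical point. Since $M\le C$ and $|\Sigma|=4\pi k$,
\[
2H_S(x)\le A_k+2M^2k\le2\min H_S+Ck .
\]
Dilating the sphere changes $H_S$ only by an additive constant, so the proof is complete. \qed

\end{document}
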